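\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathcal{G}^{\mathbb{C}}_{m,n}}
\newcommand{\Par}{\mathcal{P}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Great antipodal sets of complex Grassmannian manifolds as smallest
designs: a proof by the Pl\"ucker embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurihara and Okuda that the great
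antipodal sets of a complex Grassmannian manifold are exactly the smallest
designs of a certain type. Pieri's rule and the spectral theorem take the
place of zonal polynomials and linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our purpose is to give a short proof of Theorem~\ref{thm:EF}, which is due
to Kurihara--Okuda~\cite{KO}. This theorem recognizes great antipodal
sets, which are defined by the geometry of a symmetric space, through the
averages of functions over them.

Linear programming entered design theory with the work of
Delsarte~\cite{Del} on association schemes. The method was carried to
spheres by Delsarte--Goethals--Seidel~\cite{DGS} and to projective spaces
by Hoggar~\cite{Hog}. In higher rank, designs were studied by
Bachoc--Coulangeon--Nebe~\cite{BCN} on real Grassmannian manifolds and by
Roy~\cite{Roy} on complex ones. Antipodal sets come from a different
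source, the work of Chen--Nagano~\cite{CN} on compact symmetric spaces. The
links between the two subjects are surveyed by Chen~\cite{Chen}.

Let $\Gr$ be the manifold of $m$-dimensional subspaces of $\C^n$, where
$n\ge 2m$. Its spaces of harmonics $H_\mu$ are indexed by the partitions
$\mu$ with at most $m$ parts. Kurihara and Okuda considered designs for the
index sets
\[
\cE=\{(1^i)\mid 0\le i\le m\},\qquad
\cF=\{(2,1^{i-1})\mid 2\le i\le m\}.
\]
They proved that an $\cE$-design has at least $\binom nm$ points, and that
the $\cE\cup\cF$-designs of this size are precisely the great antipodal
sets (see also Okuda~\cite{Oku}). Their proof, the only earlier one known
to us, extracts explicit zonal polynomials from a formula of
James--Constantine~\cite{JC}, computes a four-term product formula for
them, and applies a linear programming bound to a test function whose
component in $H_{(2)}$ is arranged to cancel.\footnote{Our description of
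\cite{KO}, and the numbers of the statements quoted from it, refer to the
arXiv version of March 2013.}

We argue with operators on $\wedge^m\C^n$ instead. For $a\in\Gr$, let $P_a$
be the orthogonal projection of $\C^n$ onto $a$, and $\Pi_a$ that of
$\wedge^m\C^n$ onto the Pl\"ucker line $\wedge^m a$. A finite set $X$ turns
out to be an $\cE\cup\cF$-design exactly when $\sum_{a\in X}\Pi_a$ is a
scalar and, for every Hermitian matrix $A$, the operator
\[
\sum_{a\in X}\tr(AP_a)\,\Pi_a
\]
is induced, as a derivation, by a Hermitian matrix $C$ on $\C^n$. If
$|X|=\binom nm$, the first condition makes the Pl\"ucker lines orthogonal.
For a generic $A$, they are then the eigenlines of the displayed operator.
Hence $X$ consists of the coordinate subspaces of an eigenbasis of $C$,
which is to say that $X$ is a great antipodal set. No zonal polynomial or
dimension formula is needed.

Several ingredients are borrowed. The map from operators to functions in
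Section~\ref{sec:symbols} is the covariant symbol of Berezin~\cite{Ber};
for Grassmannian manifolds see Dolan--Jahn~\cite{DJ}. The decomposition of
$\End(\wedge^m\C^n)$ is recorded in \cite[Example~3.2]{KO}, although the
proof there does not use it. Lemma~\ref{lem:product} is a coefficient-free
counterpart of \cite[Lemma~4.13]{KO}, whose relation to tensor products is
pointed out in \cite[Remark~4.14]{KO}. The rank argument for
Proposition~\ref{prop:E} is the usual one for tight frames. What we add is
the operator criterion above and the eigenline argument. We assume only the
two textbook statements Facts~\ref{fact:harm} and~\ref{fact:pieri}, and no
result of \cite{KO}.

The paper is arranged in the following way. Section~\ref{sec:prelim}
describes the great antipodal sets of $\Gr$. Section~\ref{sec:main} defines
designs and states the theorems. Section~\ref{sec:symbols} translates the
design conditions into conditions on operators, and
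Section~\ref{sec:proofs} deduces the theorems. Appendix~\ref{sec:weights}
shows that they remain true when weights are allowed.

\section{Preliminaries on antipodal sets}\label{sec:prelim}

\subsection{Notation}

As in \cite{KO}, the integers $m\ge1$ and $n\ge 2m$ are fixed throughout.
We put
\[
W:=\wedge^m\C^n,\qquad N:=\dim W=\binom nm .
\]
The standard Hermitian inner products of $\C^n$ and $W$ are written
$(\cdot,\cdot)$, and are linear in the first variable. The group $U(n)$
acts unitarily on both spaces and transitively on $\Gr$.

For $a\in\Gr$, choose an orthonormal basis $x_1,\dots,x_m$ of $a$ and put
$v_a:=x_1\wedge\dots\wedge x_m$. This unit vector spans the line
$\wedge^m a$, and the line determines $a$, because
$a=\{x\in\C^n\mid x\wedge v_a=0\}$. The projections
$P_a\in\End(\C^n)$ and $\Pi_a\in\End(W)$ are those of
Section~\ref{sec:intro}.

Let $u=(u_1,\dots,u_n)$ be an orthonormal basis of $\C^n$. For an
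$m$-subset $J=\{j_1<\dots<j_m\}$ of $\{1,\dots,n\}$, we put
\[
u_J:=u_{j_1}\wedge\dots\wedge u_{j_m},\qquad
a_J:=\operatorname{span}\{u_j\mid j\in J\}.
\]
The $u_J$ form an orthonormal basis of $W$. We write $S_u$ for the set of
the $N$ coordinate subspaces $a_J$.

\subsection{Antipodal sets of $\Gr$}

The geodesic symmetry $s_a$ of $\Gr$ at $a$ is induced by the reflection
$2P_a-\id$ of $\C^n$. A subset $S$ is \emph{antipodal} if $s_a(b)=b$ for
all $a,b\in S$. An antipodal set of the largest possible cardinality is
called \emph{great}. The next description is well known
(cf.~Chen--Nagano~\cite{CN}, Tanaka--Tasaki~\cite{TT}).

\begin{lem}\label{lem:antipodal}
The great antipodal sets of $\Gr$ are the sets $S_u$, where $u$ runs over
the orthonormal bases of $\C^n$.
\end{lem}

\begin{proof}
We have $s_a(b)=b$ if and only if $P_a$ preserves $b$. Since $P_a$ is
Hermitian, this means that $P_a$ commutes with $P_b$. Commuting Hermitian
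operators have a common orthonormal eigenbasis. Thus a set is antipodal if
and only if it is contained in some $S_u$, and every $S_u$ has $N$ points.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Harmonic analysis on $\Gr$}

For a non-increasing sequence $\lambda\in\Z^n$, let $V_\lambda$ be the
irreducible representation of $U(n)$ with highest weight $\lambda$. Let
$\Par$ be the set of non-increasing sequences of $m$ non-negative integers.
We omit zero entries, so that $(1^i)$ has $i$ entries equal to $1$, and
$(1^0)=(0)$. For $\mu\in\Par$, put
\[
\phi(\mu):=(\mu_1,\dots,\mu_m,0,\dots,0,-\mu_m,\dots,-\mu_1)\in\Z^n .
\]
The group $U(n)$ acts on the space $C^0(\Gr)$ of continuous complex-valued
functions by $(gf)(a)=f(g^{-1}a)$. Let $\nu$ be the invariant probability
measure on $\Gr$.

\begin{fact}[see {\cite[\S12.3.2]{GW}}, \cite{Roy}]\label{fact:harm}
For each $\mu\in\Par$, exactly one subrepresentation $H_\mu$ of $C^0(\Gr)$
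is isomorphic to $V_{\phi(\mu)}$. Every finite-dimensional
subrepresentation of $C^0(\Gr)$ is a direct sum of some of the $H_\mu$. The
space $H_{(0)}$ consists of the constants, and $\int f\,d\nu=0$ for
$f\in H_\mu$ with $\mu\ne(0)$.
\end{fact}

For $J\subset\{1,\dots,n\}$, let $\eps_J\in\Z^n$ be its indicator vector,
and write $\eps_p:=\eps_{\{p\}}$. Thus $W\simeq V_{\eps_{\{1,\dots,m\}}}$.

\begin{fact}[see {\cite[Lectures 14 and 15]{FH}}]\label{fact:pieri}
Let $\lambda,\lambda'\in\Z^n$ be non-increasing.
\begin{enumerate}
\item \textup{(Pieri's rule and its dual)} For $1\le k\le n$,
\[
V_\lambda\otimes\wedge^k\C^n\simeq\bigoplus_J V_{\lambda+\eps_J},\qquad
V_\lambda\otimes(\wedge^k\C^n)^*\simeq\bigoplus_J V_{\lambda-\eps_J},
\]
where each sum runs over the $k$-subsets $J$ for which the subscript is
non-increasing.
\item The tensor product of highest weight vectors of $V_\lambda$ and
$V_{\lambda'}$ generates a subrepresentation of
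$V_\lambda\otimes V_{\lambda'}$ isomorphic to $V_{\lambda+\lambda'}$.
\end{enumerate}
\end{fact}

\subsection{Designs on $\Gr$}

For a finite set $\cT\subset\Par$, put
$H_\cT:=\bigoplus_{\mu\in\cT}H_\mu$.

\begin{defn}[Kurihara--Okuda~\cite{KO}]
A non-empty finite set $X\subset\Gr$ is a $\cT$-design if
\[
\frac1{|X|}\sum_{a\in X}f(a)=\int_{\Gr}f\,d\nu
\qquad\text{for all } f\in H_\cT .
\]
\end{defn}

Let us say that $X$ \emph{annihilates} a space of functions if
$\sum_{a\in X}f(a)=0$ for every $f$ in that space. By
Fact~\ref{fact:harm}, $X$ is a $\cT$-design if and only if it annihilates
$H_\mu$ for every $\mu\in\cT\setminus\{(0)\}$.

\subsection{The characterization of great antipodal sets}

With $\cE$ and $\cF$ as in Section~\ref{sec:intro}, the results to be
proved are the following.

\begin{thm}[{\cite[Theorem~3.8]{KO}}]\label{thm:E}
The smallest cardinality of an $\cE$-design on $\Gr$ is $\binom nm$, and
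every great antipodal set is an $\cE$-design of this cardinality.
\end{thm}

\begin{thm}[{\cite[Theorem~3.9]{KO}}]\label{thm:EF}
A finite subset of $\Gr$ is a great antipodal set if and only if it is an
$\cE\cup\cF$-design of the smallest cardinality.
\end{thm}

Both are proved in Section~\ref{sec:proofs}.

\section{Operators on the exterior power}\label{sec:symbols}

\subsection{Symbols of operators}

The group $U(n)$ acts on $\End(W)$ by conjugation, preserving the inner
product $\tr(B_1B_2^*)$. The \emph{symbol} of $B\in\End(W)$ is the function
\[
\sigma_B(a):=\tr(B\Pi_a)=(Bv_a,v_a)\qquad(a\in\Gr).
\]
A matrix $A\in\End(\C^n)$ induces the operator $\widehat A\in\End(W)$ given
by
\[
\widehat A(x_1\wedge\dots\wedge x_m)
:=\sum_{j=1}^m x_1\wedge\dots\wedge Ax_j\wedge\dots\wedge x_m .
\]
The linear maps $B\mapsto\sigma_B$ and $A\mapsto\widehat A$ are
$U(n)$-equivariant, and the second one commutes with taking adjoints.
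Taking for $x_1,\dots,x_m$ an orthonormal basis of $a$, we see that the
symbol of $\widehat A$ is
\[
\ell_A(a):=\tr(AP_a).
\]
If $u$ is an orthonormal basis with $Cu_j=c_ju_j$ for all $j$, then
\begin{equation}\label{eq:diag}
\widehat C\,u_J=\Bigl(\sum_{j\in J}c_j\Bigr)u_J .
\end{equation}

\begin{lem}\label{lem:symbol}
There is an orthogonal decomposition $\End(W)=E_0\oplus\dots\oplus E_m$
such that $\sigma$ maps $E_i$ isomorphically onto $H_{(1^i)}$. Moreover,
\[
E_0=\C\,\id,\qquad E_0\oplus E_1=\{\widehat A\mid A\in\End(\C^n)\}.
\]
\end{lem}

\begin{proof}
For an $m$-subset $J$, the vector $\eps_{\{1,\dots,m\}}-\eps_J$ is
non-increasing exactly when it equals $\phi((1^i))$ for some $0\le i\le m$.
By Pieri's rule, $\End(W)\simeq W\otimes W^*$ is therefore the direct sum
of subrepresentations $E_i\simeq V_{\phi((1^i))}$. These are pairwise
inequivalent, hence orthogonal, and $E_0=\C\,\id$.

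Suppose that $\sigma_B=0$. Then
$(B(x_1\wedge\dots\wedge x_m),\,y_1\wedge\dots\wedge y_m)$ vanishes
whenever $x_j=y_j$ for all $j$. A sesquilinear form which vanishes on the
diagonal is zero. Applying this to the pairs $(x_1,y_1),\dots,(x_m,y_m)$ in
turn gives $B=0$. So $\sigma$ is injective, and $\sigma(E_i)=H_{(1^i)}$ by
Fact~\ref{fact:harm}.

Finally, $\End(\C^n)\simeq V_{\phi((0))}\oplus V_{\phi((1))}$ by Pieri's
rule, so the operators $\widehat A$ form a subrepresentation of
$E_0\oplus E_1$. It contains $\id$ and, by \eqref{eq:diag}, a non-scalar
operator. Hence it is all of $E_0\oplus E_1$.
\end{proof}

\subsection{Products of symbols}

By Lemma~\ref{lem:symbol}, the functions $\ell_A$ make up the space
$L:=H_{(0)}\oplus H_{(1)}$. We write $L\cdot H_\mu$ for the span of the
products $\ell f$ with $\ell\in L$ and $f\in H_\mu$.

\begin{lem}\label{lem:product}
For $2\le i\le m$, we have
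\[
H_{(2,1^{i-1})}\ \subset\ L\cdot H_{(1^i)}\ \subset\
H_{(\cE\cup\cF)\setminus\{(0)\}} .
\]
\end{lem}

\begin{proof}
Let $h\in H_{(1)}$ and $h'\in H_{(1^i)}$ be highest weight vectors. Being
symbols, they are real analytic on the connected manifold $\Gr$, so
$hh'\neq0$. Multiplication of functions is equivariant, and
$\phi((1))+\phi((1^i))=\phi((2,1^{i-1}))$. By
Facts~\ref{fact:pieri}\,(2) and~\ref{fact:harm}, the function $hh'$
generates $H_{(2,1^{i-1})}$. This gives the first inclusion.

The representation $L\cdot H_{(1^i)}$ is a quotient of
$V_{\phi((1^i))}\otimes\C^n\otimes(\C^n)^*$. If it contains $H_\mu$, then
Pieri's rule shows that $\phi(\mu)-\phi((1^i))=\eps_p-\eps_q$ for some $p$
and $q$. Summing the absolute values of the entries, we find that $\mu$
differs from $(1^i)$ in at most one entry, and there by $\pm1$. So $\mu$ is
one of $(1^{i-1})$, $(1^i)$, $(1^{i+1})$ (if $i<m$) and $(2,1^{i-1})$.
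Since $i\ge2$, all of these lie in $(\cE\cup\cF)\setminus\{(0)\}$.
\end{proof}

\subsection{A criterion for designs}

For a non-empty finite set $X\subset\Gr$ and a real-valued function $f$,
consider the Hermitian operator
\[
T_X(f):=\sum_{a\in X}f(a)\,\Pi_a\in\End(W).
\]
Its inner product with $B\in\End(W)$ is $\sum_{a\in X}f(a)\sigma_B(a)$.
Hence, by Lemma~\ref{lem:symbol},
\begin{equation}\label{eq:dual}
T_X(f)\perp E_i\iff X\text{ annihilates } f\cdot H_{(1^i)} .
\end{equation}

\begin{prop}\label{prop:criterion}
Let $X$ be a non-empty finite subset of $\Gr$.
\begin{enumerate}
\item $X$ is an $\cE$-design if and only if $T_X(1)$ is a scalar.
\item An $\cE$-design $X$ is an $\cE\cup\cF$-design if and only if, for
every Hermitian $A\in\End(\C^n)$, there is a Hermitian $C\in\End(\C^n)$
with $T_X(\ell_A)=\widehat C$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is \eqref{eq:dual} with $f=1$ and $i=1,\dots,m$.

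By Lemma~\ref{lem:product}, an $\cE$-design $X$ is an $\cE\cup\cF$-design
if and only if it annihilates $L\cdot H_{(1^i)}$ for $2\le i\le m$. The
real-valued functions $\ell_A$ with $A$ Hermitian span $L$. So, by
\eqref{eq:dual}, the condition says that $T_X(\ell_A)\in E_0\oplus E_1$ for
every Hermitian $A$. By Lemma~\ref{lem:symbol}, this means that
$T_X(\ell_A)=\widehat C$ for some $C$. As $T_X(\ell_A)$ is Hermitian, we
may replace $C$ by $(C+C^*)/2$.
\end{proof}

\begin{rem}
The criterion places no restriction on the component of $T_X(\ell_A)$ in
$E_1$, so the products $L\cdot H_{(1)}$ are never tested. This explains why
the partition $(2)$ is absent from $\cF$, and why no cancellation has to be
arranged for it.
\end{rem}

\section{Proofs of main results}\label{sec:proofs}

The theorems rest on two propositions.

\begin{prop}\label{prop:E}
Every $\cE$-design has at least $N$ points. If an $\cE$-design $S$ has
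exactly $N$ points, then $(v_a)_{a\in S}$ is an orthonormal basis of $W$.
\end{prop}

\begin{prop}\label{prop:EF}
A set $S\subset\Gr$ with $|S|=N$ is an $\cE\cup\cF$-design if and only if
$S=S_u$ for some orthonormal basis $u$ of $\C^n$.
\end{prop}

Indeed, by Lemma~\ref{lem:antipodal} and Proposition~\ref{prop:EF}, the
great antipodal sets are exactly the $\cE\cup\cF$-designs with $N$ points.
In particular they are $\cE$-designs. By Proposition~\ref{prop:E}, no
$\cE$-design, and hence no $\cE\cup\cF$-design, has fewer points. This
gives Theorems~\ref{thm:E} and~\ref{thm:EF}.

\subsection{Proof of Proposition~\ref{prop:E}}

Let $X$ be an $\cE$-design, and let $M$ be the $N\times|X|$ matrix whose
columns are the vectors $v_a$ $(a\in X)$, written in an orthonormal basis
of $W$. By Proposition~\ref{prop:criterion}\,(1) and a comparison of
traces,
\[
MM^*=\sum_{a\in X}\Pi_a=\frac{|X|}{N}\,\id .
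\]
So $M$ has rank $N$, and $|X|\ge N$. If $|X|=N$, then $M$ is unitary, and
its columns are orthonormal. \qed

\subsection{Proof of Proposition~\ref{prop:EF}}

Suppose first that $S=S_u$. The $u_J$ form an orthonormal basis, so
$T_S(1)=\id$. Given a Hermitian $A$, let $C$ be its diagonal part in the
basis $u$, that is, $Cu_j=(Au_j,u_j)u_j$. By \eqref{eq:diag},
\[
T_S(\ell_A)\,u_J=\ell_A(a_J)\,u_J
=\Bigl(\sum_{j\in J}(Au_j,u_j)\Bigr)u_J=\widehat C\,u_J
\]
for all $J$. Thus $T_S(\ell_A)=\widehat C$, and $S$ is an
$\cE\cup\cF$-design by Proposition~\ref{prop:criterion}.

Conversely, let $S$ be an $\cE\cup\cF$-design with $N$ points. For distinct
$a,b\in S$, the equation $\tr(A(P_a-P_b))=0$ defines a hyperplane in the
real vector space of Hermitian matrices. Choose $A$ outside these finitely
many hyperplanes, so that the $N$ numbers $\ell_A(a)$ $(a\in S)$ are
distinct. By Proposition~\ref{prop:criterion}\,(2), there is a Hermitian
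$C$ with
\[
\sum_{a\in S}\ell_A(a)\,\Pi_a=\widehat C .
\]
By Proposition~\ref{prop:E}, the left-hand side has $N$ simple eigenvalues,
and its eigenspaces are the lines $\wedge^m a$ $(a\in S)$. Now let $u$ be
an orthonormal eigenbasis of $C$. By \eqref{eq:diag}, each $u_J$ is an
eigenvector of $\widehat C$, so it spans $\wedge^m a$ for some $a\in S$.
Then $a_J=a\in S$. Therefore $S_u\subset S$, and since both sets have $N$
points, $S=S_u$. \qed

\appendix
\section{Designs with weights}\label{sec:weights}

Allowing weights, even complex ones, does not produce any new smallest
designs. This follows from the next statement.

\begin{prop}
Let $X\subset\Gr$ be finite, and let $w\colon X\to\C$ satisfy
$\sum_{a\in X}w(a)f(a)=\int f\,d\nu$ for all $f\in H_\cE$. Then $|X|\ge N$,
and if $|X|=N$, then $w$ is the constant $1/N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:symbol} and Fact~\ref{fact:harm}, we have
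$\int\sigma_B\,d\nu=\tr(B)/N$ for all $B\in\End(W)$. The hypothesis thus
gives $\sum_{a\in X}w(a)\Pi_a=\id/N$. Let $M$ be as in the proof of
Proposition~\ref{prop:E}, and let $D$ be the diagonal matrix with entries
$Nw(a)$. Then $MDM^*=\id$, so $|X|\ge N$. If $|X|=N$, then $M$ is square,
so $DM^*M=\id$. The diagonal entries of $M^*M$ are $1$, and hence
$Nw(a)=1$ for all $a\in X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} C.~Bachoc, R.~Coulangeon and G.~Nebe,
Designs in Grassmannian spaces and lattices,
\emph{J. Algebraic Combin.} \textbf{16} (2002), 5--19.

\bibitem{Ber} F.~A.~Berezin,
Covariant and contravariant symbols of operators,
\emph{Math. USSR-Izv.} \textbf{6} (1972), 1117--1151.

\bibitem{Chen} B.-Y.~Chen,
Designs in compact symmetric spaces and applications of great antipodal
sets, arXiv:2407.15120.

\bibitem{CN} B.-Y.~Chen and T.~Nagano,
A Riemannian geometric invariant and its applications to a problem of Borel
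and Serre, \emph{Trans. Amer. Math. Soc.} \textbf{308} (1988), 273--297.

\bibitem{Del} P.~Delsarte,
An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} \textbf{10} (1973).

\bibitem{DGS} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel,
Spherical codes and designs,
\emph{Geom. Dedicata} \textbf{6} (1977), 363--388.

\bibitem{DJ} B.~P.~Dolan and O.~Jahn,
Fuzzy complex Grassmannian spaces and their star products,
arXiv:hep-th/0111020.

\bibitem{FH} W.~Fulton and J.~Harris,
\emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{GW} R.~Goodman and N.~R.~Wallach,
\emph{Representations and Invariants of the Classical Groups},
Cambridge University Press, 1998.

\bibitem{Hog} S.~G.~Hoggar,
$t$-designs in projective spaces,
\emph{European J. Combin.} \textbf{3} (1982), 233--254.

\bibitem{JC} A.~T.~James and A.~G.~Constantine,
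Generalized Jacobi polynomials as spherical functions of the Grassmann
manifold, \emph{Proc. London Math. Soc.} (3) \textbf{29} (1974), 174--192.

\bibitem{KO} H.~Kurihara and T.~Okuda,
Great antipodal sets of complex Grassmannian manifolds as designs with the
smallest cardinalities, arXiv:1303.5936 (2013); journal version in
\emph{J. Algebra} \textbf{559} (2020), 432--466.

\bibitem{Oku} T.~Okuda (joint work with H.~Kurihara),
Cubature formulas for great antipodal sets on complex Grassmann manifolds,
\emph{RIMS K\^oky\^uroku} \textbf{2039} (2017).

\bibitem{Roy} A.~Roy,
Bounds for codes and designs in complex subspaces,
\emph{J. Algebraic Combin.} \textbf{31} (2010), 1--32.

\bibitem{TT} M.~S.~Tanaka and H.~Tasaki,
Antipodal sets of symmetric $R$-spaces,
\emph{Osaka J. Math.} \textbf{50} (2013), 161--169.

\end{thebibliography}

\end{document}
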